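# Learning Cluster Decays from Hadrons Alone

Claude

*Autonomous unpublished manuscript*

**Abstract.** Neural networks can imitate the cluster decays of an event generator when every hadron is matched to its parent. Data contain no such matching, and it has been unclear whether a fit to unmatched hadrons has a unique answer. We prove that it does for Lorentz-covariant decay models with arbitrary hadron multiplicity and species. The main requirements are a known cluster distribution with a mass cutoff, two-cluster events of nonzero probability, and a nondegenerate distribution of the unobserved decay axis. Unlabeled $e^+e^-$ events at one energy then determine the decay model. Under quantitative versions of these requirements, the error in the model is at most an explicit constant times the error in the event distribution. For smooth two-body decays, a hadron-level fit converges at the optimal rate for truth-matched training. We also show that uniqueness can fail without the cutoff, and that the stability constant must grow exponentially with the decay multiplicity in the worst case.

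## 1 Introduction

Collider analyses rely on simulations that follow an event from the hard collision to the observed particles. The conversion of partons into hadrons cannot be computed in perturbation theory, so event generators use the cluster model [1, 2] or the string model [3] and fit the parameters to data. The fitted model is then applied to other processes and energies. This is justified only if the data constrain the model itself, and not just its predictions for the process used in the fit.

The issue becomes pressing when the model is a neural network. Ghosh, Ju, Nachman and Siodmok [4] introduced HADML, a Generative Adversarial Network (GAN) that reproduces two-pion cluster decays in Herwig. It was trained on matched clusters and hadrons, and its universality was tested numerically at a second energy. Ref. [5] emulated string fragmentation in a similar way. Chan et al. [6] removed the matching with a discriminator that acts on sets of hadrons, still for two-pion decays. Flavor was added in Ref. [7], again with matching. For strings, hadron-level fits have been developed with normalizing flows [8] and with the HOMER method [9–11]. The HOMER papers stress the information gap between fragmentation histories and observable events. These methods are supported by closure tests, and we know of no proof that any of the hadron-level fits has a unique solution.

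We give such a proof for cluster decays. It covers variable multiplicity, which Refs. [6, 7] leave open, together with flavor and a decay axis that is not observed. We also bound the error of the fitted model, and with it the error of predictions for other processes. All results are analytic, and no network is trained here.

The proof selects events in which a light system recoils against two hadrons, and then determines the decays in order of increasing multiplicity. Several ingredients have precedents. The normalization step is the double-tag method of charm physics [12]. The induction resembles the recursion used to invert compound Poisson distributions [13]. The treatment of the axis is spherical deconvolution [14], and the estimator is due to Yatracos [15, 16]. The idea of taking cluster decays from low-mass hadronic data goes back at least to Gottschalk [17].

The rest of the paper has three parts. Section 2 defines the model, the selection and the assumptions. Section 3 states and proves the results, and Sec. 4 discusses their scope.

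## 2 Methods

### 2.1 Events and Decay Model

A hadron is an on-shell four-momentum together with a species from a finite list. Every species has additive flavor charges and a mass of at least $m>0$, so the $\pi^0$ is treated as stable. For a finite collection $X$ of hadrons, $P_X$, $M_X$, $f_X$ and $|X|$ denote its total momentum, invariant mass, total charges and multiplicity.

A cluster consists of a label $v=(M,f)$, giving its mass and charges, and a Lorentz transformation $L$ from its rest frame to the laboratory. The $z$ axis of the rest frame is the *decay axis*.

A *decay kernel* $K$ assigns to each label a probability measure $K_v$ on collections with
$$P_X=(M,\vec 0),\qquad f_X=f,\qquad |X|\ge 2 .$$
We require $K_v$ to be invariant under rotations about $z$, and write $K_v^r$ for its restriction to $|X|=r$. No functional form is assumed. Any network that maps $v$ and noise to such a collection defines a kernel once its output is rotated randomly about $z$. Resonance decays to massive species may be counted as part of $K$.

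The angular distribution emulated in Ref. [4] has this form. The axis follows the perturbative constituent when the cluster has one, and is drawn isotropically otherwise. Unlike the generator of Ref. [4], a kernel does not depend on the laboratory energy of the cluster.

We call everything upstream of the decays the *shower*, and take it to be known. It returns a finite set of clusters and possibly some *direct hadrons*, such as those made from clusters too light to decay. The total momentum is $(\sqrt s,\vec 0)$ and the total charges vanish. Each cluster decays independently to $LX$, with $X$ drawn from $K_v$. Only the unordered collection of all hadrons is observed. Its distribution is $\mathcal P_K$.

Let $\bar n<\infty$ be the mean number of clusters, and let $\bar n\,\nu(dv)$ be their mean label spectrum. Write $\nu_f(dM)$ for the part of $\nu$ with charges $f$. We assume $\nu_f=\nu_{-f}$. With $\|\cdot\|$ the total variation norm (the $L^1$ norm for densities), define
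$$d(K,K')=\int\nu(dv)\,\|K_v-K'_v\| .$$
Conditioning on the shower and replacing the kernel in one cluster at a time gives
$$\|\mathcal P_K-\mathcal P_{K'}\|\le \bar n\,d(K,K'). \tag{2.1}$$
The same argument applies to measures of total mass at most one, such as kernels restricted to a range of multiplicities. Our aim is to reverse this inequality.

### 2.2 Tags

Suppose that no cluster is heavier than $M_*$. A *tag* is a pair of hadrons $Y$ with $M_Y$ in a chosen nonempty set $I\subset(0,M_*]$, where neither hadron belongs to a species that can be produced directly. We allow two choices.

**High energy.** Define
$$\mu^2=\frac{m^2\,(s-3M_*^2)}{M_*^2},$$
and require $M_*^2-\mu^2<M^2<\mu^2$ for all $M\in I$. There is no angular cut. The window is open when $s>M_*^4/(2m^2)+3M_*^2$.

**Low energy.** Suppose that $s>12M_*^2$ and that every decay axis is the flight direction of its cluster. This is no restriction for isotropic decays. Take $I\subset(M_*-m,M_*]$. Require each tag hadron to carry between $1/3$ and $2/3$ of the light-cone momentum of the pair along its flight direction.

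As an illustration, take $m=0.135$ GeV and $M_*=3.7$ GeV, which is about the size of the fission threshold for light clusters in Herwig. The first choice then applies above about 72 GeV, and so at both energies studied in Ref. [4]. At 91.2 GeV one may take $I=[1.64,3.31]$ GeV. The second choice applies above 12.9 GeV.

Let $\beta(v)$ be the probability that a cluster with label $v$ decays to a tag. With either choice, it depends on the cluster only through $v$. For all kernels we impose the charge-conjugation symmetry $\beta(M,f)=\beta(M,-f)$.

A *split* of an event is a division $X\cup Y$ in which $Y$ is a tag, $|X|\ge2$ and $M_X\le M_*$. Let $S_K^r$ be the mean spectrum of the recoil systems $X$ with $|X|=r$, counting all splits. It is a hadron-level observable.

### 2.3 Assumptions

A *two-cluster event* is a shower output with exactly two clusters and no direct hadrons. The momentum and charges $u=(P,f)$ of one cluster fix both its own label $v=(M,f)$ and the label $w=(M',-f)$ of the other. Let $\Lambda(du)$ be the mean spectrum of $u$ in these events, with both clusters counted. We use the same symbol for the induced measure on $(v,w)$.

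Given $u$, the decay axis has a distribution $g_u$ on the unit sphere of the rest frame. For an axially symmetric signed measure $\delta$, let $G_u\delta$ be the result of rotating $z$ to a direction drawn from $g_u$ and then boosting to $P$. Finally, define
$$\nu^{(2)}=\sum_f \nu_f(dM)\,\nu_{-f}(dM')\,\mathbf 1_I(M'),\qquad b_f=\int\beta(M,f)\,\nu_f(dM).$$

We compare a true kernel $K$ with another kernel $K'$ under four assumptions.

- **A1.** Every cluster has $M\le M_*$, and one of the two tag choices applies.
- **A2.** Every set of label pairs with positive $\nu^{(2)}$ measure has positive $\Lambda$ measure.
- **A3.** For $\Lambda$-almost every $u$ with $M'\in I$, the distribution $g_u$ has a nonzero multipole moment at every order $\ell$.
- **A4.** The true kernel produces tags: $b=\min_f b_f>0$, where $f$ runs over the charges that occur.

For error bounds we use quantitative forms of A2 and A3.

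- **A2′.** $\Lambda\ge\gamma\,\nu^{(2)}$ for some $\gamma>0$.
- **A3′.** For some $\eta>0$, all $r$, and the same $u$ as in A3, the difference $\delta=K_v^r-K_v'^r$ satisfies $\|G_u\delta\|\ge\eta\|\delta\|$.

A3′ holds with $\eta=1$ if the kernels are isotropic or the axis is the flight direction. By the triangle inequality, it holds for all kernels with $\eta=2q-1$ if $g_u$ gives probability at least $q>1/2$ to one direction. Events with more clusters are subject to no further condition, and their clusters may be correlated in any way.

## 3 Results

Section 3.1 identifies the histories that can produce a split, and Sec. 3.2 uses them to prove uniqueness and stability. Section 3.3 gives the consequences for training. Section 3.4 shows what cannot be improved.

### 3.1 Low-level Results

We begin with a statement about kinematics.

**Lemma 1.** *Let $X\cup Y$ be a split, with $Y=\{h_1,h_2\}$.*

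*(a) Adding any hadron of $X$ to $Y$ gives a mass above $M_*$.*

*(b) The event cannot be divided into two parts $Z_1\ni h_1$ and $Z_2\ni h_2$ that both have mass at most $M_*$.*

*Proof.* Let $X$ move along $+z$ in the laboratory, and write $p^\pm=E\pm p_z$. Set $W=X^+Y^-$. Then
$$s=M_X^2+M_Y^2+W+M_X^2M_Y^2/W .$$
Since $W\ge M_XM_Y$, the last term is at most $M_*^2$. Hence
$$W\ge s-3M_*^2. \tag{3.1}$$

Next, any hadron $h$ in a collection $Z$ satisfies
$$h^+\ge \frac{m^2}{M_Z^2}\,Z^+ . \tag{3.2}$$
Indeed, $h^+/Z^+$ is a ratio of scalar products with one null vector, so it can be evaluated in the rest frame of $Z$. In that frame $Z^+=M_Z$ and $h^+\ge m^2/h^-\ge m^2/M_Z$.

*High energy.* For $h\in X$, Eqs. (3.1) and (3.2) give
$$M_{Y\cup h}^2\ge M_Y^2+Y^-h^+\ge M_Y^2+\frac{m^2W}{M_*^2}\ge M_Y^2+\mu^2>M_*^2 .$$
This proves (a). If the division in (b) existed, Eq. (3.2) would give
$$Y^+=h_1^++h_2^+\ge\frac{m^2}{M_*^2}\,(Z_1^++Z_2^+)\ge\frac{m^2}{M_*^2}\,X^+ .$$
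Multiplying by $Y^-$ yields $M_Y^2\ge\mu^2$, a contradiction.

*Low energy.* Part (a) follows from $M_{Y\cup h}\ge M_Y+m$. For (b), write $Z_i=A_i\cup\{h_i\}$. The transverse momenta of $A_1$ and $A_2$ are opposite, and $|A_{iT}|^2\le A_i^+A_i^-$. Thus
$$|A_{iT}|^4\le A_1^+A_2^+A_1^-A_2^-\le M_X^4/16 .$$
In the same way $|h_{iT}|\le M_Y/2$, so $|Z_{iT}|\le M_*$. It follows that
$$A_i^+h_i^-\le Z_i^+Z_i^-=M_{Z_i}^2+|Z_{iT}|^2\le2M_*^2 .$$
With $y=h_1^-/Y^-\in[1/3,2/3]$, summing over $i$ gives
$$W\le 2M_*^2\Big(\frac1y+\frac1{1-y}\Big)\le9M_*^2 .$$
This contradicts Eq. (3.1), because $s>12M_*^2$. ∎

Thus $\{X,Y\}$ is the only division of the event into two nonempty parts of mass at most $M_*$. An event therefore has at most one split, except that a four-hadron event can have two, with the roles of $X$ and $Y$ exchanged.

For two-body models, the lemma already recovers the matching needed in Ref. [4].

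**Corollary 2.** *Suppose that there are no direct hadrons and that every cluster has $M\le M_*$ and decays to two hadrons, by any rule. Select the four-hadron events that can be divided into two pairs of mass at most $M_*$, one of them lighter than $\mu$. These pairs are the true clusters, and the selection does not depend on how the clusters decayed.*

*Proof.* The high-energy proof of Lemma 1(b) uses only the upper limits on the masses, and it excludes both other pairings. So an event is selected exactly when it has two clusters and one of them is lighter than $\mu$. ∎

These labels are exact and require no simulation of the shower. With variable multiplicity, a split can also come from other histories. The next lemma orders them.

**Lemma 3.** *If an event has a split with $|X|=r$, then one of the following holds.*

*(i) It is a two-cluster event whose clusters decayed to $X$ and $Y$.*

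*(ii) Every cluster, other than one that decayed exactly to $Y$, produced fewer than $r$ hadrons.*

*If there are no direct hadrons, every cluster in case (ii) produced at most $r-2$ hadrons.*

*Proof.* Neither tag hadron is direct. If both come from one cluster, Lemma 1(a) shows that this cluster produced nothing else. The other clusters then produce parts of $X$, which gives (i) or (ii).

Otherwise $h_1$ and $h_2$ come from different clusters, and each of these also produced a hadron of $X$. By Lemma 1(b), at least one hadron of $X$ comes from neither. Each of the two clusters therefore produced at most $1+(r-2)$ hadrons, and any other cluster at most $r-2$. This is (ii).

Without direct hadrons, case (ii) needs at least three clusters, by Lemma 1. They share $r+2$ hadrons and each produces at least two. ∎

Summing over the two cases gives the exact relation
$$S_K^r=\int\Lambda(du)\,\beta(w)\,G_uK_v^r+B_K^r , \tag{3.3}$$
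where $B_K^r$ is the contribution of case (ii). For $r\ge3$, this background depends only on $K^2,\dots,K^{r-1}$. For $r=2$, it comes from one cluster decaying to the tag while $X$ consists of two direct hadrons, so it depends only on $\beta$.

It remains to undo the average over the axis.

**Lemma 4.** *If $g_u$ has a nonzero multipole moment at every order, then $G_u\delta=0$ implies $\delta=0$.*

*Proof.* Work in the rest frame. Let $\phi$ be a bounded continuous function of the hadrons, and let $F(\hat n)$ be its integral against $\delta$ rotated from $z$ to $\hat n$. Axial symmetry makes $F$ a well-defined continuous function on the sphere. Testing $G_u\delta=0$ against $\phi\circ O$ gives
$$\int g_u(d\hat n)\,F(O\hat n)=0$$
for every rotation $O$. The coefficients of this function of $O$ in Wigner $D$-functions are, up to nonzero factors and relabeling, the products $F_{\ell j}\,g_{\ell j'}$ of the multipole moments of $F$ and $g_u$. Hence every $F_{\ell j}$ vanishes, and $F=0$. In particular $\int\phi\,d\delta=F(\hat z)=0$ for every $\phi$. ∎

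### 3.2 Full-event Results

We can now state the main results.

**Theorem 5 (uniqueness).** *Assume A1–A4. If $\mathcal P_K=\mathcal P_{K'}$, then $K_v=K'_v$ for $\nu$-almost every $v$.*

**Theorem 6 (stability).** *Assume A1, A2′, A3′ and A4, and put $\lambda=\gamma\eta b$. If both kernels produce at most $R$ hadrons per cluster, then*
$$d(K,K')\le C\,\|\mathcal P_K-\mathcal P_{K'}\|, \tag{3.4}$$
*with*
$$C=\frac1\lambda\Big(2+\frac{4(\bar n+\gamma)}{\gamma b}\Big)\Big(1+\frac{\bar n}{\lambda}\Big)^{R-2}.$$
*If there are no direct hadrons, one may instead take*
$$C=\frac{6}{\lambda b}\Big(1+\frac{2\bar n}{\lambda}\Big)^{\lfloor R/2\rfloor-1}. \tag{3.5}$$

Energy conservation always allows $R=\lfloor M_*/m\rfloor$, so Theorem 6 places no extra restriction on the multiplicity.

*Proof of both theorems.* Primes refer to $K'$. Let $\epsilon_j$ be the norm of $\mathcal P_K-\mathcal P_{K'}$ on events with $j$ hadrons, and let $\epsilon=\sum_j\epsilon_j$. Put
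$$d_r=\int\nu(dv)\,\|K_v^r-K_v'^r\|,\qquad D_r=\sum_{j\le r}d_j,\qquad t=\int\nu(dv)\,|\beta(v)-\beta'(v)| .$$
Then $D_1=0$ and $D_R=d(K,K')$. Counting splits gives
$$\|S_K^r-S_{K'}^r\|\le c_r\epsilon_{r+2},$$
with $c_2=2$ and $c_r=1$ for $r\ge3$.

*Step 1: the tag probability.* Restrict Eq. (3.3) with $r=2$ to those $X$ that are themselves tags. The background vanishes, because tags contain no direct hadrons. The rate of these double tags is $\Lambda(dv,dw)\,\beta(v)\beta(w)$, so
$$\int\Lambda(dv,dw)\,\big|\beta(v)\beta(w)-\beta'(v)\beta'(w)\big|\le2\epsilon_4 . \tag{3.6}$$
At fixed $f$, abbreviate $\beta(M)=\beta(M,f)=\beta(M,-f)$, and define
$$e_f=\iint\big|\beta(M)\beta(M')-\beta'(M)\beta'(M')\big|\,\nu_f(dM)\,\nu_f(dM') .$$
Moving one or both integrals inside the absolute value shows that
$$\int|b_f\beta-b'_f\beta'|\,d\nu_f\le e_f,\qquad |b_f^2-b_f'^2|\le e_f .$$
Therefore
$$b_f\int|\beta-\beta'|\,d\nu_f\le e_f+|b_f-b'_f|\,b'_f\le2e_f .$$
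If $\epsilon=0$, Eq. (3.6) and A2 give $e_f=0$, and A4 gives $t=0$. Under A2′, Eq. (3.6) gives $\gamma\sum_fe_f\le2\epsilon_4$, and hence
$$t\le\frac{4\epsilon}{\gamma b}. \tag{3.7}$$

*Step 2: the background.* By its description below Eq. (3.3),
$$\|B_K^2-B_{K'}^2\|\le\bar n\,t .$$
For $r\ge3$, the background is obtained by restricting every decay to fewer than $r$ hadrons and then recording the at most one split with $|X|=r$. The argument for Eq. (2.1) gives
$$\|B_K^r-B_{K'}^r\|\le\bar n\,D_{r-1}.$$
Without direct hadrons, Lemma 3 gives $B_K^2=B_K^3=0$ and replaces $D_{r-1}$ by $D_{r-2}$.

*Step 3: induction on the multiplicity.* The recoil $X$ determines $u$, so the terms with different $u$ in Eq. (3.3) live on disjoint sets. Thus
$$\int\Lambda(du)\,\big\|\beta(w)G_uK_v^r-\beta'(w)G_uK_v'^r\big\|\le c_r\epsilon_{r+2}+\|B_K^r-B_{K'}^r\| . \tag{3.8}$$

For Theorem 5, we have $\epsilon=t=0$. Suppose that $D_{r-1}=0$. The right side of Eq. (3.8) then vanishes. Both label marginals of $\Lambda$ are bounded by $\bar n\nu$, so $\beta(w)=\beta'(w)$ holds $\Lambda$-almost everywhere. By A3 and Lemma 4,
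$$\beta(w)\,\|K_v^r-K_v'^r\|=0$$
for $\Lambda$-almost every pair of labels. By A2, the same holds $\nu^{(2)}$-almost everywhere. Integrating gives $b\,d_r=0$. Hence $D_r=0$, and Theorem 5 follows by induction.

For Theorem 6, A3′ bounds the integrand of Eq. (3.8) from below by
$$\eta\,\beta(w)\,\|K_v^r-K_v'^r\|-|\beta(w)-\beta'(w)|\,\|K_v'^r\| .$$
The integrand is nonnegative. By A2′, we may therefore first replace $\Lambda$ by a smaller measure whose label marginal is $\gamma\nu^{(2)}$, and then insert this lower bound. The result is
$$\lambda\,d_r\le c_r\epsilon_{r+2}+\|B_K^r-B_{K'}^r\|+\gamma t\,\omega_r , \tag{3.9}$$
where $\omega_r=\int\nu(dv)\|K_v'^r\|$ and $\sum_r\omega_r=1$. Step 2 now gives
$$D_2\le\frac{2\epsilon_4+\bar nt+\gamma t\omega_2}{\lambda},\qquad D_r\le\Big(1+\frac{\bar n}{\lambda}\Big)D_{r-1}+\frac{\epsilon_{r+2}+\gamma t\omega_r}{\lambda}\quad(r\ge3).$$
Iterating,
$$D_R\le\Big(1+\frac{\bar n}\lambda\Big)^{R-2}\,\frac{2\epsilon+(\bar n+\gamma)t}{\lambda}.$$
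With Eq. (3.7), this is the first constant.

Without direct hadrons, add Eq. (3.9) for $r=2j$ and $r=2j+1$. Both backgrounds are bounded by $\bar nD_{2j-1}$. Each step in $j$ therefore multiplies the previous bound by $1+2\bar n/\lambda$, starting from $D_1=0$. The remaining terms sum to at most $(2\epsilon+\gamma t)/\lambda\le6\epsilon/(\lambda b)$. This gives Eq. (3.5). ∎

The proof is constructive. Double tags fix $\beta$, and Eq. (3.3) is then a linear equation for $K^2$, then for $K^3$, and so on.

### 3.3 Training and Universality

With an unrestricted discriminator, a hadron-level GAN such as that of Ref. [6] minimizes the Jensen–Shannon divergence $\mathrm{JS}$ between generated and true events [18]. Under the assumptions of Theorem 5, the true kernel is its only global optimum. Pinsker's inequality gives $\|\mathcal P_K-\mathcal P_{K'}\|^2\le8\,\mathrm{JS}$, so Theorem 6 also controls approximate optima:
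$$d(K,K')\le C\sqrt{8\,\mathrm{JS}} .$$

Now take any other process or energy, with event distribution $\tilde{\mathcal P}$. Suppose that its mean cluster spectrum is at most $\kappa\nu$, as preconfinement [19] suggests for clusters of the same flavors. Applying Eq. (2.1) to that process gives
$$\|\tilde{\mathcal P}_K-\tilde{\mathcal P}_{K'}\|\le\kappa\,C\sqrt{8\,\mathrm{JS}} .$$
The quality of one fit thus bounds the error in every hadron-level probability of the new process.

For finite samples, let $K_1,\dots,K_k$ be candidate kernels, each of which satisfies Eq. (3.4) with the true $K$. As discriminators, take the at most $k^2$ sets of events on which one candidate has a larger density than another. Given $N$ independent events with empirical distribution $\hat{\mathcal P}$, let $\hat K$ be the candidate that minimizes
$$\max_A\big|\mathcal P_{K_i}(A)-\hat{\mathcal P}(A)\big|$$
over these sets $A$. This is the minimum-distance estimator of Refs. [15, 16].

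**Corollary 7.** *Let the events have distribution $\mathcal P$ with $\|\mathcal P-\mathcal P_K\|\le\zeta$, and suppose that $\min_id(K_i,K)\le\rho$. Then*
$$\mathbb E\,d(\hat K,K)\le C\left[3\bar n\rho+2\zeta+4\sqrt{\frac{\log(2k^2)}{2N}}\,\right].$$

*Proof.* Let $K_i$ be the closest candidate, and put $\Delta=\max_A|\hat{\mathcal P}(A)-\mathcal P(A)|$. One of the sets $A$ realizes the total variation distance between $\mathcal P_{\hat K}$ and $\mathcal P_{K_i}$. The definition of $\hat K$ and Eq. (2.1) then give
$$\|\mathcal P_{\hat K}-\mathcal P_{K_i}\|\le4\max_A|\mathcal P_{K_i}(A)-\hat{\mathcal P}(A)|\le2(\bar n\rho+\zeta)+4\Delta .$$
Hoeffding's maximal inequality gives $\mathbb E\Delta\le\sqrt{\log(2k^2)/(2N)}$. Add $\|\mathcal P_{K_i}-\mathcal P_K\|\le\bar n\rho$ and apply Eq. (3.4). ∎

The term $\zeta$ accounts for errors in the shower, including a tail of clusters above $M_*$. For a network with $n_w$ bounded weights that is Lipschitz in those weights with respect to $d$, a grid of candidates gives a statistical term of order $\sqrt{n_w\log N/N}$.

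We can compare this with truth-matched training in the two-pion setting of Ref. [4], using high-energy tags and no direct hadrons. Let the decay density lie in a Hölder ball of smoothness $\alpha$ in $(M,\cos\theta)$, with the isotropic density in its interior. Assume that Theorem 6 holds uniformly on this class, and that $\nu$ has a density bounded above and below on some mass interval.

The class can be covered to accuracy $\rho$ with $\log k=O(\rho^{-2/\alpha})$ [20]. Balancing the terms in Corollary 7 with $\zeta=0$ gives
$$\mathbb E\,d(\hat K,K)=O\big(N^{-\alpha/(2\alpha+2)}\big). \tag{3.10}$$

No method has a better worst-case rate, even if it is given every cluster, axis and matching. To see this, divide part of the $(M,\cos\theta)$ plane into order $h^{-2}$ cells of side $h$. On each cell, perturb the isotropic density by a smooth bump of either sign, with height of order $h^\alpha$ and zero integral in $\cos\theta$. For identical pions, mirror the bumps under $\cos\theta\to-\cos\theta$.

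Changing one sign changes the kernel by order $h^{\alpha+2}$ in $d$. The Kullback–Leibler divergence between the two resulting samples of $N$ fully labeled events is $O(N\bar nh^{2\alpha+2})$. For $h$ a small multiple of $N^{-1/(2\alpha+2)}$, Assouad's lemma [21] gives a worst-case error of order at least $h^\alpha$. This matches Eq. (3.10), so the loss of the matching costs only a constant factor.

### 3.4 Limits of Hadron-level Fits

One might try to let the network describe heavy clusters as well, replacing cluster fission. The following result shows that this destroys uniqueness if the network is unrestricted and the shower has a no-emission probability.

**Proposition 8.** *Suppose that the shower is averaged over orientations and, with probability $q>0$, returns a single cluster of mass $\sqrt s$. Any two kernels on $M<\sqrt s$ with $\bar n\,d(K,K')\le2q$ can be extended to $M=\sqrt s$ so that $\mathcal P_K=\mathcal P_{K'}$.*

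*Proof.* Let $\mathcal R_K$ be the contribution of all other shower outputs to $\mathcal P_K$. Decompose
$$(\mathcal R_K-\mathcal R_{K'})/q=\xi_+-\xi_-$$
into positive and negative parts. These are rotation-invariant and have equal mass, which is at most one by Eq. (2.1). Let $\sigma$ be any isotropic decay distribution at mass $\sqrt s$, and define
$$K_{\sqrt s}=\xi_-+(1-\|\xi_-\|)\sigma,\qquad K'_{\sqrt s}=\xi_++(1-\|\xi_+\|)\sigma .$$
Then $qK_{\sqrt s}+\mathcal R_K=qK'_{\sqrt s}+\mathcal R_{K'}$. ∎

Every small change in the decays of light clusters is then invisible in the fit. With a cutoff, a weaker form of this compensation survives. It explains the exponent in Eq. (3.5).

**Proposition 9.** *Let $J\ge2$, $R=2J+1$, $M_*>Rm$ and $0<\gamma\le1/(4J)$, and let $s$ allow high-energy tags. There are a shower without direct hadrons and two kernels that satisfy the assumptions of Theorem 6, with $\eta=1$, $b\ge1/3$ and $\bar n\le3$, for which*
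$$d(K,K')\ge\tfrac13\,(2J\gamma)^{-(J-1)}\,\|\mathcal P_K-\mathcal P_{K'}\| .$$

*Proof.* Use one neutral species of mass $m$, and take all decays and orientations to be isotropic. Let $I=\{M_T\}$ with $M_T>2m$ in the allowed window. Choose masses $M_0,\dots,M_J\le M_*$, distinct from each other and from $M_T$, with
$$M_0>2m,\qquad M_1>3m,\qquad M_j>M_{j-1}+M_0\quad(j\ge2).$$

The shower has two kinds of output.

- For each $M\in\{M_T,M_0,\dots,M_J\}$, it returns two clusters of masses $M_T$ and $M$ with probability $\gamma$.
- For each $j=2,\dots,J$, it returns with probability $c$ a cluster of mass $M_T$ recoiling against a system of mass $M_j$. This system consists of two clusters of masses $M_{j-1}$ and $M_0$.

Normalization gives $c\ge1/(2J)>\gamma$. In both kernels, $M_T$ and $M_0$ decay to two hadrons. The stated assumptions then hold.

Given a decay distribution $\sigma$ at mass $M_{j-1}$, let $U_j\sigma$ be the resulting hadron distribution of the composite system of mass $M_j$. Let $\sigma_1$ and $\sigma'_1$ be two- and three-body decays at mass $M_1$, and set $\sigma_j=U_j\sigma_{j-1}$ and $\sigma'_j=U_j\sigma'_{j-1}$. These have $2j$ and $2j+1$ hadrons, respectively. Define
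$$K_{M_j}=\tfrac12(\sigma_j+\sigma'_j),\qquad K'_{M_j}=K_{M_j}+\tfrac12\,(-\gamma/c)^{J-j}(\sigma_j-\sigma'_j).$$
For $j\ge2$, the recoil of mass $M_j$ has distribution $\gamma K_{M_j}+c\,U_jK_{M_{j-1}}$, which is the same for both kernels. Only $j=1$ contributes to the difference, so
$$\|\mathcal P_K-\mathcal P_{K'}\|\le\gamma\,(\gamma/c)^{J-1}.$$
On the other hand, the clusters of mass $M_J$ give $d(K,K')\ge\nu(\{M_J\})\ge\gamma/3$. ∎

For $R=2J+1$, the constant in Eq. (3.5) scales as $\gamma^{-J}$ at small $\gamma$. Its exponent is therefore optimal to within one power of $\gamma$.

## 4 Summary and Outlook

We have shown that, under assumptions A1–A4, unlabeled hadrons at one collision energy determine a covariant cluster decay model with arbitrary multiplicity and species. Under the quantitative assumptions, the reconstruction is stable and its accuracy carries over to other processes. For smooth two-body decays it reaches the same rate as training on matched pairs. This gives the hadron-level fits envisaged in Ref. [4] and begun in Ref. [6] a guarantee that closure tests cannot supply.

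The constants are worst-case bounds and may be very large. They rely on two-cluster events, which we expect to be rare at the $Z$ pole. A fit to all events may do much better, but we have not proved that it does. We have not evaluated $\gamma$, $\eta$ or $b$, or checked A2 and A3, for any event generator. The results concern optima of the training objective and do not show that gradient descent finds them.

The model also has limits. Apart from Corollary 2, the shower is taken as known, with its errors entering only through $\zeta$. Photons and detector effects are absent, and the numerical illustration applies to light flavors. Clusters are distinguished by their conserved charges, so $u\bar u$, $d\bar d$ and $s\bar s$ clusters share one kernel. The probabilistic fission threshold of Herwig 7.3 [22] gives only an approximate cutoff.

Two practical points follow for future models. Cluster fission should be constrained by additional structure or by data at other energies, since an unrestricted network can hide errors in the heaviest clusters. The decay multiplicity should be increased with care, since each increase can worsen the conditioning of the fit. Natural next steps are to measure the constants in simulation and to extend the argument to string fragmentation.
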